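\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\Ot{\widetilde{O}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\title{Sampling Harmonic-Concave Functions: Past the Limit of Isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function $f:\R^n\to\R_+$ is $s$-harmonic-concave if $f^{-s}$ is convex. Chandrasekaran, Deshpande and Vempala showed that this condition guarantees good isoperimetry exactly when $s\le 1/(n-1)$. In that range they gave a sampler whose cost is polynomial in the diameter, a smoothness parameter, the warmness of the start and the inverse error. We give a sampler for \emph{every} $s$ that needs no warm start and no smoothness, and whose cost is polylogarithmic in the aspect ratio and the inverse error. It makes $\Ot(\Delta)$ calls to an arbitrary logconcave sampler, where $\Delta=1+\max\{0,n-1/s\}$. Thus, for $s\le 1/(n-1)$, the problem has the same query complexity as logconcave sampling, up to logarithmic factors. We implement the calls with $\Ot(n^3+\Delta n^{5/2})$ function evaluations in total, which is $\Ot(n^{7/2})$ uniformly in $s$. Sampling becomes as hard as volume approximation once $\Delta=\Omega(n)$, and it takes exponentially many queries at $s=\infty$.
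\end{abstract}

\section{Introduction}

Suppose that we can query the values of a function $f:\R^n\to\R_+$, and let $\pi_f$ be the probability measure with density proportional to $f$. To \emph{sample} $f$ is to produce a point whose law is within total variation distance $\eps$ of $\pi_f$. To \emph{integrate} $f$ is to estimate $\int f$ with relative error $\eps$. For logconcave $f$, both can be done in polynomial time without a smoothness assumption, and the diameter of the support enters only through its logarithm \cite{LV06a,KV25}. Liu, Peng, Stepin and Tang \cite{LPST} recently brought the cost of sampling a logconcave function in arbitrary position down to about $n^3$ queries. Vempala \cite{V26} proved that about $n^2$ are necessary.

Much less is known under weaker convexity assumptions. Chandrasekaran, Deshpande and Vempala \cite{CDV} proved that the isoperimetric inequality behind these algorithms extends to $1/(n-1)$-harmonic-concave functions, and that it fails for every larger exponent. They deduced the following.

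\begin{theorem}[\cite{CDV}]\label{thm:cdv}
Let $s\le 1/(n-1)$. Let $f$ be $s$-harmonic-concave on a convex body of diameter $D_0$ that contains a ball of radius $\delta$, and suppose that $f(x)\le\alpha f(y)$ for points of the body with $|x-y|\le\delta$. From a start that is dominated by $H\pi_f$, the Metropolis ball walk samples $f$ in
\[
O\left(\frac{nD_0^2}{\delta^2}\log\frac{2H}{\eps}\cdot\max\left\{\frac{nH^2}{\eps^2},\frac{(\alpha^s-1)^2}{s^2\delta^2}\right\}\right)\ \text{steps.}
\]
\end{theorem}

They asked whether the dependence on the diameter can be made logarithmic, and whether smoothness can be dispensed with. We answer both questions affirmatively. We also remove the warm start, the polynomial dependence on $1/\eps$, and the restriction on $s$.

\subsection{Between logconcave and quasi-concave}

For $s>0$, a function $f$ is \emph{$s$-harmonic-concave} if $f^{-s}:\R^n\to(0,\infty]$ is convex. These classes grow with $s$. Each contains the logconcave functions ($s=0$), and each is contained in the \emph{quasi-concave} functions ($s=\infty$), those whose level sets $\{f\ge\tau\}$ are convex.

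Isoperimetry for heavy-tailed densities of this kind was developed further by Bobkov and Ledoux \cite{BL09} and by Milman \cite{M17}. On the algorithmic side, Foster and Jensen \cite{FJ12} proposed to sample a quasi-concave density by starting at its mode and estimating the volumes of its level sets. If a mode is known, this idea can be combined with the volume algorithm of \cite{LPST}. It takes about $n$ volume computations, hence about $n^4/\eps^2$ queries. Our algorithm also uses level sets, but it obtains all their volumes from as many logconcave samples as one volume computation uses, and it corrects the estimation error by rejection.

\subsection{The Cauchy density}

The standard example is the Cauchy density $(1+|x-x_0|^2)^{-(n+1)/2}$ restricted to a convex set, which is $1/(n+1)$-harmonic-concave. The bound for it in \cite{CDV} is $O(n^3H^4\eps^{-4}\log(H/\eps))$. Recent samplers for heavy tails first map $\R^n$ to a sphere or a ball \cite{MFY26,BM26}. In particular, Milinanni, Farghly and Yang \cite{MFY26} prove polynomial mixing bounds for $s<1/(n+1)$, at fixed accuracy, from a warm start and under bounds on the first two derivatives of $\log f$. We know of no earlier improvement of Theorem~\ref{thm:cdv} for the whole class that it covers, beyond the level-set approach above.

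\subsection{Our results}

Let $\B$ be the closed unit ball, and let $n,D\ge2$. All functions are bounded and upper semicontinuous. We say that $f$ has \emph{aspect ratio $D$} if it is positive on $\B$, vanishes outside $D\B$, and the set $\{f\ge\frac12\sup f\}$ contains some ball of radius $1/D$. The position of this last ball is not given. The notation $\Ot$ hides a fixed power of $\log(nD/\eps)$, and no dependence on $s$.

This hypothesis only fixes a scale. If $f\ge\alpha^{-1}\sup f$ on a single ball, with $\alpha\ge2$, shrink that ball towards a maximizer by the factor $(2^s-1)/(\alpha^s-1)$. By convexity of $f^{-s}$, we have $f\ge\frac12\sup f$ on the result. In Theorem~\ref{thm:cdv} there is such a starting ball, of radius $\delta^2/D_0$. So, after normalizing the ball of radius $\delta$ to $\B$, we can take $D$ polynomial in $D_0/\delta$ and $(\alpha^s-1)/s$.

A \emph{call} is a request for one independent sample of a logconcave function in dimension at most $n+2$, which can be evaluated with $O(1)$ queries to $f$. Section~\ref{sec:prelim} makes this precise.

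\begin{theorem}\label{thm:main}
Let $s>0$ be arbitrary, let $f:\R^n\to\R_+$ be $s$-harmonic-concave with aspect ratio $D$, and put $\Delta=1+\max\{0,n-1/s\}$. Then $f$ can be sampled
\begin{enumerate}
\item[(a)] with $\Ot(\Delta)$ calls, $\Ot(n^2)$ further queries and polynomial additional time;
\item[(b)] with $\Ot(n^3+\Delta n^{5/2})$ queries in total.
\end{enumerate}
Moreover, $f$ can be integrated with $\Ot(n/\eps^2)$ calls, and with $\Ot(n^{7/2}/\eps^2)$ queries in total.
\end{theorem}

For $s\le1/(n-1)$ we have $\Delta\le2$. Part (a) is then optimal, up to logarithmic factors and the two extra dimensions: the class contains all logconcave functions, and the $\Ot(n^2)$ term is absorbed by the lower bound of \cite{V26}. The next theorem describes what changes for larger $s$.

\begin{theorem}\label{thm:limit}
\begin{enumerate}
\item[(a)] Fix $c\in(0,1)$ and let $1/s\le(1-c)n$. The volume of a convex body $\B\subseteq K\subseteq R\B$ can be estimated within a factor of $2$, with probability $2/3$, from $\log^{O(1)}(nR)$ samples of $s$-harmonic-concave functions. These have aspect ratio $(nR)^{O(1/c)}$, and each of their values is computed from one value of the gauge of $K$.
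\item[(b)] Sampling quasi-concave functions of aspect ratio $5$ with $\eps=1/4$ takes $\Omega(2^n)$ queries.
\end{enumerate}
\end{theorem}

The frontier of efficient sampling therefore lies well beyond that of isoperimetry:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Class & Good isoperimetry? & Calls & Queries\\
\hline
Logconcave & Yes & $1$ & $\Ot(n^3)$ \cite{LPST}\\
$s\le1/(n-1)$ & Yes & $\Ot(1)$ & $\Ot(n^3)$\\
$s\le1/(n-\sqrt n)$ & No & $\Ot(\sqrt n)$ & $\Ot(n^3)$\\
Any finite $s$ & No & $\Ot(n)$ & $\Ot(n^{7/2})$\\
Quasi-concave & No & -- & $\Omega(2^n)$\\
\hline
\end{tabular}
\end{center}

\begin{cor}\label{cor:cauchy}
The Cauchy density centered at $x_0$ and restricted to a closed convex set $K\supseteq\B$, possibly unbounded, can be sampled with $n^3\log^{O(1)}\big(n(1+|x_0|)/\eps\big)$ queries.
\end{cor}

Theorem~\ref{thm:main} comes from a general statement about reweighting a logconcave measure. Plain rejection sampling would need about $e^q$ calls in the setting below. When the weight is quasi-concave, about $q$ calls suffice.

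\begin{theorem}\label{thm:tilt}
Let $F:\R^d\to[0,1]$ be logconcave and $h:\R^d\to[0,2]$ quasi-concave, both vanishing outside $D\B$. Suppose that $F\ge e^{-d}$ and $h\ge1$ on $D^{-1}\B$, and that $\int h\,d\pi_F\ge e^{-q}$ for a given $q\ge1$. Then $hF$ can be sampled with $\Ot(q)$ calls in dimension at most $d+1$, and with $\Ot(d^3+qd^{5/2})$ queries to $F$ and $h$ in total. At $\eps^{-2}$ times this cost, $\int h\,d\pi_F$ can be estimated with relative error $\eps$, with probability $1-\eps$. Here $\Ot$ hides powers of $\log(dDq/\eps)$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We use exact oracles and real arithmetic, and query bounds are in expectation. The letter $C$ denotes absolute constants. We write $\|x\|_K$ for the gauge of $K$ and $\|Y\|_p=(\E|Y|^p)^{1/p}$ for a random variable $Y$. For a positive definite matrix $M$, put $|x|_M=(x^TM^{-1}x)^{1/2}$.

In a call for a logconcave $\Phi$ on $\R^k$, we supply a ball $x_0+\rho\B$ on which $\Phi\ge e^{-Ck}\sup\Phi$, and a bound $R^2\ge\E_{\pi_\Phi}|X-x_0|^2$. The ratio $R/\rho$ and the inverse of the requested error $\eta$ are always polynomial in $nD/\eps$. A call can thus be answered in polynomial time \cite{LV06a,KV25}. For query bounds we use the following.

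\begin{theorem}[{\cite[Section 4 and Appendices A, C]{LPST}}]\label{thm:lpst}
Let $\Phi$ be as above, and let $\pi_\Phi$ have mean $m$ and covariance $\Sigma$.
\begin{enumerate}
\item[(a)] The call can be answered with $\Ot(k^{5/2}+k^2R/\rho)$ evaluations.
\item[(b)] With $\Ot(k^3)$ evaluations one can find, with probability $1-\eta$, estimates that satisfy $\frac12\Sigma\preceq\hat\Sigma\preceq2\Sigma$ and $|\hat m-m|_\Sigma\le\frac14$.
\item[(c)] We have $\Phi\ge e^{-Ck}\sup\Phi$ on $m+\frac12\Sigma^{1/2}\B$.
\end{enumerate}
Here $\Ot$ hides powers of $\log(2kR/(\rho\eta))$. In particular, every call can be answered with $\Ot(k^3)$ evaluations.
\end{theorem}

Part (a) is their initialization followed by their warm-start sampler. Part (b) is their rounding theorem followed by their moment estimation lemma. Its success probability is amplified by repeating it and keeping an output that is close to a majority of the outputs. Part (c) holds for every logconcave density.

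\begin{theorem}[Lee, Sidford and Vempala \cite{LSV}]\label{thm:lsv}
Let $K$ be convex, with $y+r\B\subseteq K\subseteq y+R\B$ for known $y,r,R$. Given a point $p$ and $\delta>0$, one can use $n\log^{O(1)}(nR/(r\delta))$ membership queries to do one of the following, correctly with probability $1-\delta$: report that $p$ is within distance $\delta$ of $K$, or return a unit vector $c$ with $\langle c,w\rangle\le\langle c,p\rangle+\delta$ whenever $w+\delta\B\subseteq K$.
\end{theorem}

Let $X$ have a logconcave density $p$ on $\R^k$, with mean $m$ and covariance $\Sigma$. We need five facts, of which the first three are classical (see \cite{BGVV}).
\begin{enumerate}
\item[(F1)] Marginals of $p$ are logconcave. If $k=1$ and $X\ge0$, then $\|X\|_t\le t\,\E X$ for $t\ge1$.
\item[(F2)] $\E\ln(\sup p/p(X))\le k$.
\item[(F3)] If $\Pr(|X|_M\le a)\ge2/3$, then $\E|X|_M^2\le Ca^2$ (Borell's lemma).
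\item[(F4)] $\Pr(|X-m|_\Sigma\ge Ct\sqrt k)\le e^{-t\sqrt k}$ for $t\ge1$ (Paouris \cite{P06}).
\item[(F5)] $C^{-k}\le\sup p\cdot\sqrt{\det\Sigma}\le C^k$. The upper bound is the slicing theorem of Klartag and Lehec \cite{KL25}.
\end{enumerate}
We also use Rosenthal's inequality \cite{JSZ}: for independent centered $\xi_j$ and $p\ge2$,
\begin{equation}\label{eq:ros}
\Big\|\sum_j\xi_j\Big\|_p\le Cp\Big[\Big(\sum_j\E\xi_j^2\Big)^{1/2}+\Big(\sum_j\E|\xi_j|^p\Big)^{1/p}\Big].
\end{equation}

\section{Quasi-concave weights}\label{sec:tilt}

In this section we prove Theorem~\ref{thm:tilt}. Put $\nu=\pi_F$ and
\[
\eta=\Big(\frac{\eps}{2dDq}\Big)^{C},\qquad \lambda_-=\frac{\eta}{D^2},\qquad \lambda_+=\frac{2d}{\eta},\qquad L=\ln\frac{\lambda_+}{\lambda_-},
\]
where the exponent is sufficiently large. Thus $2\ln(1/\eta)\le L\le3\ln(1/\eta)$. Every sample and every estimate below fails with probability $O(\eta)$, and there are $\Ot(q/\eps^2)$ of them. So we may treat all samples as exact and all estimates as successful, outside an event of probability at most $\eps^2$. Aborting a run that exceeds $1/\eps$ times its stated cost keeps the expected cost bounded on that event too. Errors of size $O(\eps)$ are removed by rescaling $\eps$.

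\subsection{Comparing two nested sets}

A \emph{link} is a pair of closed convex sets with $D^{-1}\B\subseteq K\subseteq K'\subseteq D\B$. Its \emph{length} is
\[
b=\ln\frac{\nu(K')}{\nu(K)}.
\]
We estimate $b$ from $\Ot(1+b)$ calls. For partition functions, a sample bound of this form is due to \v Stefankovi\v c, Vempala and Vigoda \cite{SVV}; see \cite{K18,HK,GLYYZ} for sharper and non-adaptive versions. We need a nearly unbiased estimate, so we use path sampling \cite{GM98} on a variant of the pencil construction of Lov\'asz and Vempala \cite{LV06b}.

Let $\zeta(x)=\max\{0,\|x\|_K-1\}$. For $\lambda\in[\lambda_-,\lambda_+]$ define
\begin{equation}\label{eq:pencil}
\Phi_\lambda(x,z)=F(x)e^{-\lambda z}\,\one\{x\in K',\ z\ge\zeta(x)\},\qquad
\phi_\lambda(x)=F(x)e^{-\lambda\zeta(x)}\one_{K'}(x).
\end{equation}
Both functions are logconcave. The condition $z\ge\zeta(x)$ says that $z\ge0$ and $x/(1+z)\in K$, so it takes one membership query. With $\rho=\min\{1/D,1/\lambda_+\}$, we have $\Phi_\lambda\ge e^{-d-2}$ on the ball of radius $\rho$ about $(0,\rho)$. Hence $\Phi_\lambda$ is a valid input for a call. Under $\pi_{\Phi_\lambda}$, the point $x$ has law $\pi_{\phi_\lambda}$, and $\lambda(z-\zeta(x))$ is an independent standard exponential variable.

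The family $\phi_\lambda$ interpolates between the two sets:
\begin{equation}\label{eq:ends}
e^{-\eta}\int_{K'}F\le\int\phi_{\lambda_-}\le\int_{K'}F,\qquad
\int_KF\le\int\phi_{\lambda_+}\le\frac1{1-\eta}\int_KF.
\end{equation}
The first pair of bounds holds because $\zeta\le D^2$ on $K'$. For the second, logconcavity gives $F((1+z)x)\le F(x)(F(x)/F(0))^z\le e^{dz}F(x)$. Therefore $\int_{(1+z)K}F\le e^{2dz}\int_KF$, and we integrate this against $\lambda_+e^{-\lambda_+z}dz$.

\begin{lemma}\label{lem:link}
Given a link and a \emph{budget} $1\le A\le1/\eta$, we can use $O(L^5A)$ calls to produce a random variable $W$ with
\[
|\E W-b|\le3\eta,\qquad \|W-b\|_L\le\frac{\omega}{20L},\qquad\text{where }\ \omega=\max\Big\{1,\frac{L+b}{A}\Big\}.
\]
In particular, $|W-b|\le\omega/(7L)$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Divide $I=[\ln\lambda_-,\ln\lambda_+]$ into $k=\lceil C_0L^5A\rceil$ intervals of length $w=L/k$, where $C_0$ is a large constant. Independently for each $j$, choose $U_j$ uniformly in the $j$th interval, sample $(x,z)$ from $\Phi_\lambda$ with $\lambda=e^{U_j}$, and put $Y_j=\lambda z$. Let
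\[
W=w\sum_{j=1}^k(Y_j-1).
\]

For $\lambda=e^u$, let $\mu(u)=\lambda\E_\lambda\zeta$ and $V(u)=\lambda^2\Var_\lambda\zeta$, with moments taken under $\pi_{\phi_\lambda}$. Given $U_j=u$, the variable $Y_j$ has mean $1+\mu(u)$ and variance $1+V(u)$. Differentiation gives
\[
\frac{d}{du}\ln\int\phi_{e^u}=-\mu,\qquad \mu'=\mu-V.
\]
By the first identity and \eqref{eq:ends}, $\E W=\int_I\mu$ lies in $[b-3\eta,b]$.

The function $\E_\lambda\zeta$ decreases on $\lambda\in(0,\infty)$, and its integral is $b$. Hence
\begin{equation}\label{eq:mu}
0\le\mu\le b.
\end{equation}
The second identity now gives $\int_IV\le2b$ and $\int_I|\mu'|\le3b$. Put $\sigma=w(L+b)$. The variance of $\mu(U_j)$ is at most the squared oscillation of $\mu$ on the $j$th interval, so
\[
\Var W\le w\int_I(1+V)+w^2\Big(\int_I|\mu'|\Big)^2\le2\sigma+9\sigma^2.
\]
By (F1), applied given $U_j$, we have $\|w(Y_j-\E Y_j)\|_L\le2Lw(1+b)\le2L\sigma$. Since $k\le e^L$, inequality \eqref{eq:ros} yields
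\[
\|W-\E W\|_L\le C(L\sqrt\sigma+L^2\sigma).
\]
Now $\sigma\le\omega/(C_0L^4)$, so the right side is at most $\omega/(40L)$ for large $C_0$. Also $3\eta\le1/(40L)$. The last assertion is Markov's inequality for the $L$th moment.
\end{proof}

\subsection{The sampler}

Put $Q=q+L$ and $N=\lceil2Q\rceil$. Let $K_i=\{h\ge2^{-i}\}$ for $0\le i\le N$, and let $K_{-1}=\emptyset$. The algorithm has three steps.

\paragraph{Step 1: discard the levels of negligible measure.}
Let $c_i=\ln(1/\nu(K_i))$. From $e^{-q}\le\int h\,d\nu\le2\nu(K_N)+2^{-N}$ we get $c_N\le Q$. Lemma~\ref{lem:link}, for the link $(K_i,D\B)$ with budget $1$, gives an estimate with $|\hat c_i-c_i|\le(L+c_i)/7$. In particular $\hat c_N\le2Q$. By bisection, find an index $i_0$ such that $\hat c_{i_0}\le2Q$, and either $i_0=0$ or $\hat c_{i_0-1}>2Q$. Then
\begin{equation}\label{eq:i0}
\nu(K_{i_0})\ge e^{-3Q},\qquad \nu(K_{i_0-1})\le e^{-Q}.
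\end{equation}
This takes $\Ot(1)$ calls.

\paragraph{Step 2: estimate all the remaining levels.}
Let $b_i=\ln(\nu(K_i)/\nu(K_{i_0}))$ for $i_0\le i\le N$. Adding up estimates for consecutive levels would accumulate $N$ errors, so we use links at every dyadic scale.

Identify an interval of indices $[i,j]$ with the link $(K_i,K_j)$. The first generation consists of $[i_0,N]$. Each later generation is obtained by bisecting the intervals of the previous one, keeping those with $j=i+1$ unchanged. There are at most $1+\lceil\log_2N\rceil\le L$ generations. In each of them the lengths add up to $b_N\le3Q$.

Apply Lemma~\ref{lem:link} to the links, one generation at a time. The first link gets budget $4Q$. Every other link gets budget $L+1+W'$, where $W'$ is the estimate for its parent. By induction, every link of length $b$ gets budget at least $L+b$, so its estimate has error at most $1/(7L)$. The budgets in a generation add up to at most $N(L+2)+6Q$. Hence this step takes $\Ot(q)$ calls.

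Each interval $[i_0,i]$ is a concatenation of at most $L$ of these links. Adding their estimates gives numbers $\hat b_i$ with
\[
|\hat b_i-b_i|\le1/7\qquad(i_0\le i\le N).
\]

\paragraph{Step 3: correct the error by rejection.}
We use the Poisson product estimator \cite{BPRF}, which was applied to high-accuracy sampling in \cite{CCDR}. Put
\[
S=\sum_{i=i_0}^N2^{-i}e^{\hat b_i},\qquad \bar h=\sum_{i=i_0}^N2^{-i}\one_{K_i}.
\]
Repeat the following trial until it produces an output.
\begin{enumerate}
\item Choose $i$ with probability $2^{-i}e^{\hat b_i}/S$.
\item Draw a Poisson variable $P$ of mean $2$. Obtain independent estimates $W_1,\dots,W_P$ for the link $(K_{i_0},K_i)$, each with budget $4Q$. Let $\xi_l$ be the point of $[-1,1]$ nearest to $W_l-\hat b_i$. Continue with probability $\prod_{l\le P}(1+\xi_l)/2$.
\item Sample $x$ from $F\one_{K_i}$, and output it with probability $\min\{1,h(x)/(2\bar h(x))\}$.
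\end{enumerate}

Clipping changes $W_l-\hat b_i$ only when $|W_l-b_i|>1/2$, and then by at most $|W_l-b_i|$. So Lemma~\ref{lem:link} gives
\[
|\E\xi_l-(b_i-\hat b_i)|\le3\eta+(10L)^{-L}\le4\eta.
\]
Given $i$, the trial continues with probability $\exp(\E\xi_l-1)=e^{b_i-\hat b_i-1\pm4\eta}$. Summing over $i$, a trial outputs a point of $dx$ with probability
\begin{equation}\label{eq:trial}
e^{\pm4\eta}\,\frac{\min\{h,2\bar h\}}{2eS\,\nu(K_{i_0})}\,\nu(dx).
\end{equation}
On $K_j\setminus K_{j-1}$, for $i_0\le j\le N$, both $h$ and $\bar h$ lie in $[2^{-j},2^{1-j}]$. Thus $\min\{h,2\bar h\}=h$ on $K_N\setminus K_{i_0-1}$. By \eqref{eq:i0},
\[
0\le\int\big(h-\min\{h,2\bar h\}\big)\,d\nu\le2e^{-Q}+2^{-N}\le3\eta\int h\,d\nu.
\]
So the output is within $O(\eta)$ of $\pi_{hF}$. Since $h\ge\bar h/2$ everywhere, a trial succeeds with probability at least $e^{-2}/4$. It makes $\Ot(q)$ calls in expectation. This proves the bound on calls for sampling.

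For integration, \eqref{eq:trial} shows that the success probability of a trial is
\[
(1\pm O(\eta))\,\frac{\int h\,d\nu}{2eS\,\nu(K_{i_0})}.
\]
We estimate it with relative error $\eps$ from $O(L/\eps^2)$ trials. The number $S$ is known. Finally, the estimate for the link $(K_{i_0},D\B)$ with budget $4Q$ has bias at most $3\eta$ and variance at most $1$. A median of means of $O(L/\eps^2)$ copies gives $\ln\nu(K_{i_0})$ to within $\eps$.

\subsection{Rounding along an increasing sequence}

Answering each call separately would cost $\Ot(qd^3)$ queries. We now show that one rounding can be shared by $\sqrt d$ consecutive distributions, if it is repaired by rank-one updates along the way. The determinant argument is of the kind used in Khachiyan's rounding algorithm \cite{Kh96}. Jia, Laddha, Lee and Vempala \cite{JLLV} used concentration of mass to keep a slowly growing body well-rounded.

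\begin{lemma}\label{lem:track}
Let $\phi_0\le\phi_1\le\dots\le\phi_\ell$ be functions of the form $\phi_\lambda$ in \eqref{eq:pencil}, possibly from different links, with $\int\phi_{k+1}\le\frac54\int\phi_k$. After $\Ot(d^3+\ell d^{5/2})$ queries, with failure probability $\Ot((\ell+1)\eta)$, we can answer the call for any $\Phi_\lambda$ with $\phi_k\le\phi_\lambda\le\phi_{k+1}$, given $k$, using $\Ot(d^{5/2})$ queries.
\end{lemma}

\begin{proof}
Every function $\phi$ under consideration has $e^{-d}\le\sup\phi\le1$. Let $G(\phi)=\{\phi\ge e^{-C_1d}\}$. This convex set grows with $\phi$. For a large constant $C_1$, it has $\pi_\phi$-measure at least $0.99$ by (F2), and it contains the ellipsoid of Theorem~\ref{thm:lpst}(c) for $\phi$. We can test whether $x\in G(\phi_\lambda)$ by checking whether $\Phi_\lambda(x,z)>0$ at $z=(\ln F(x)+C_1d)/\lambda$.

Call $(c,M)$ a \emph{frame} for $\phi$ if
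\[
c+\tfrac1{12}M^{1/2}\B\subseteq G(\phi),\qquad \E_{\pi_\phi}|X-c|_M^2\le CL^2d.
\]
Given a frame for $\phi_\lambda$, use the coordinates $M^{-1/2}(x-c)$ and $z'=\lambda z/d$. If $x\in G(\phi_\lambda)$, then $F(x)\ge e^{-C_1d}$ and $\lambda\zeta(x)\le C_1d$. Hence $\Phi_\lambda\ge e^{-(2C_1+2)d}$ for such $x$ and all $z'\in[C_1,C_1+2]$. Also $\lambda z\le-\ln\Phi_\lambda$, so $\E z'^2\le C$ by (F2) and (F1). Theorem~\ref{thm:lpst}(a) therefore answers the call with $\Ot(d^{5/2})$ queries. It remains to compute frames.

\emph{The procedure.} Split the sequence into blocks, and renumber a block as $\phi_0,\dots,\phi_J$ with $J\le\sqrt d$. Apply Theorem~\ref{thm:lpst}(b) to the lift of $\phi_0$, and restrict the estimates to the $x$-coordinates. Choose coordinates in which $\hat m=0$ and $\hat\Sigma=I$. Then $\pi_{\phi_0}$ has covariance at most $2I$ and mean of norm at most $1$, and $\frac16\B\subseteq G(\phi_0)$. So $(0,I)$ is a frame for $\phi_0$.

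Start with $M=I$, and put $\Lambda=C_2L\sqrt d$ for a large constant $C_2$. For $k=0,\dots,J$ in turn, draw samples $X$ of $\phi_k$. Whenever $X\in G(\phi_k)$ and $|X|_M>2\Lambda$, make the update
\[
M\leftarrow M+vv^T,\qquad v=X/|X|_M.
\]
Move on to $k+1$ after $\lceil10L\rceil$ consecutive samples without an update. If $v_1,\dots,v_p$ are the updates so far, the current center is $c=\frac1{12}\sum_l v_l$.

\emph{There are at most $3J$ updates.} Let $m$ and $\Sigma$ be the mean and covariance of $\pi_{\phi_J}$. We have $\pi_{\phi_k}\le2^J\pi_{\phi_J}$ for all $k$. Let $E$ be the span of the eigenvectors of $\Sigma$ with eigenvalues above a constant $\theta$. Applying (F5) to the marginals of $\pi_{\phi_0}$ and $\pi_{\phi_J}$ on $E$ gives
\[
\det(\Sigma|_E)\le4^JC^{\dim E},
\]
where $C$ does not depend on $\theta$. Take $\theta=C$. Let $T$ be obtained from $\Sigma$ by replacing each eigenvalue $a$ with $\max\{1,a/\theta\}$. Then
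\[
T\succeq I,\qquad T\succeq\Sigma/\theta,\qquad \det T\le4^J.
\]
By (F4), for all $k$ and $t\ge1$,
\[
\pi_{\phi_k}\big(|X-m|_T>Ct\sqrt d\big)\le2^Je^{-t\sqrt d}\le e^{1-t}.
\]
Under $\pi_{\phi_0}$ we also have $|X|_T\le|X|\le C\sqrt d$ with probability at least $1/2$. Taking $k=0$ and $t=3$, we conclude that $|m|_T\le C\sqrt d$. Taking $t=L+1$, each sample drawn has $|X|_T\le\Lambda$, except with probability $\eta$. Every update therefore has $|v|_T\le1/2$.

An update doubles $\det M$, while it multiplies $\det(T+\sum_l v_lv_l^T)$ by at most $5/4$. Since $M\preceq T+\sum_l v_lv_l^T$, we get $2^p\le4^J(5/4)^p$. Hence $p\le3J\le3\sqrt d$.

\emph{The pair $(c,M)$ is always a frame.} Let $G=G(\phi_k)$ for the current $k$. It contains $0$ and every sample used in an update so far, so each segment $[0,2v_l]$ lies in $(2/\sqrt d)G$. Consequently,
\[
\sum_lv_l+M^{1/2}\B\ \subseteq\ \B+\sum_l[0,2v_l]\ \subseteq\ \Big(6+\frac{2p}{\sqrt d}\Big)G\ \subseteq\ 12G.
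\]
This is the required inclusion for every $\phi\ge\phi_k$. Also $|c|_M\le p/12\le\sqrt d$, so it suffices to bound $\E|X|_M^2$.

When we move on from $k$, the probability that a further sample would cause an update is at most $0.1$, outside an event of probability $\eta$ for each pair $(k,M)$ visited. So $\pi_{\phi_k}(|X|_M\le2\Lambda)\ge0.89$. If $\phi_k\le\phi\le\phi_{k+1}$, the same set has $\pi_\phi$-measure at least $\frac45\cdot0.89>\frac23$. By (F3), $\E_{\pi_\phi}|X|_M^2\le C\Lambda^2$. Thus $(c,M)$ is a frame for all such $\phi$, and we store it. Updates only decrease $|\cdot|_M$, so we also have a frame throughout the processing of $\phi_{k+1}$.

A block costs $\Ot(d^3)$ queries for the rounding, and $O((J+1)L)$ samples of cost $\Ot(d^{5/2})$ each. There are $O(1+\ell/\sqrt d)$ blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tilt}]
Only the bound on queries remains. Step 1 and the last line of each trial make $\Ot(1)$ calls, which we answer directly by Theorem~\ref{thm:lpst}.

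Every other call belongs to a link whose budget is at least its length. For such a link, list the functions $\phi_\lambda$ at the grid points of Lemma~\ref{lem:link}, in order of decreasing $\lambda$. They increase pointwise. By \eqref{eq:mu}, consecutive integrals have ratio at most $e^{wb}\le5/4$.

In Step 2, concatenate these lists over one generation. The last function of $[i,j]$ is at most $F\one_{K_j}$, which is at most the first function of the next link. By \eqref{eq:ends}, their integrals have ratio at most $e^\eta/(1-\eta)\le5/4$. So each generation is covered by a single application of Lemma~\ref{lem:track} with $\ell=\Ot(q)$. The same holds for each estimate in Step 3 and in the integration procedure.
\end{proof}

\subsection{Lower bound on the number of calls}

Steps 1--3 see $F$ only through samples of $\psi F$, for logconcave functions $\psi$ of their choice. (The extra coordinate $z$ can be generated from $x$ and $h$.) Among such algorithms, the number of calls is optimal up to logarithmic factors. Kolmogorov \cite{K18} proved an analogous bound for partition functions.

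\begin{prop}
Let $4\le q\le d$ and $\eps=1/10$. In the setting of Theorem~\ref{thm:tilt}, with $D$ polynomial in $d$, an algorithm that accesses $F$ only in this way needs $\Omega(q)$ samples, even if it knows $h$.
\end{prop}

\begin{proof}
On the cube $[0,\sqrt q]^d$, let $F_\pm=\exp(-x_1^2/2\pm x_1/\sqrt q)$ and $h=\exp(x_1^2/2)$. The hypotheses hold after normalizing the values and translating. Under the two targets, $x_1/\sqrt q$ has densities proportional to $e^{\pm y}$ on $[0,1]$. These are at total variation distance more than $0.24$.

For logconcave $\psi$ and any $a$, the marginal of $\psi\exp(-x_1^2/2+ax_1)$ in $x_1$ is a standard Gaussian times a logconcave function, so its variance is at most $1$. Hence the relative entropy between $\pi_{\psi F_+}$ and $\pi_{\psi F_-}$ is at most $2/q$. The chain rule and Pinsker's inequality give the claim.
\end{proof}

\section{Sampling $s$-harmonic-concave functions}

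\subsection{Locating the mode}

Theorem~\ref{thm:tilt} needs a known ball on which the weight is nearly maximal. A harmonic-concave function has no plateau at a positive value below its maximum, and this lets us find such a ball by comparing values.

\begin{lemma}\label{lem:mode}
Let $f$ be $s$-harmonic-concave with aspect ratio $D$, and let $r=1/(20\sqrt nD)$. With $\Ot(n^2)$ queries and polynomial time we can find, with probability $1-\eps$, a point $y$ and a number $\tau\ge\frac12\sup f$ such that $f\ge\tau$ on $y+r\B$.
\end{lemma}

\begin{proof}
Let $\tau(x)$ be the least value of $f$ at the $2n$ points $x\pm\sqrt n\,re_i$. Their convex hull contains $x+r\B$, so $f\ge\tau(x)$ on that ball. Run the center of gravity method from $D\B$, using approximate centroids as in \cite{BV04}. Computing these requires no queries to $f$. Keep the point $y$ with the largest value of $\tau$ so far, starting from $y=0$, where $\tau(0)>0$.

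Let $x^*+D^{-1}\B\subseteq\{f\ge\frac12\sup f\}$. Let $x$ be the current centroid, and suppose that $\tau(y)<\frac12\sup f$ after $x$ has been examined. We show how to find a cut through $x$ that retains $x^*+(2D)^{-1}\B$.

The set $K=\{f\ge\tau(y)\}$ contains both $y+r\B$ and $x^*+D^{-1}\B$. Since $\tau(x)\le\tau(y)$, we know a point $p$ with $|p-x|=1/(20D)$ and $f(p)\le\tau(y)$. This point is not interior to $K$. Otherwise it would be a proper convex combination of $x^*$ and a point of $K$, and convexity of $f^{-s}$ would give $f(p)>\tau(y)$.

Put $\gamma=1/(60D^2)$ and $p'=p+\gamma(p-y)$. Then $|p'-x|\le1/(10D)$. A hyperplane through $p$ with $K$ on one side is at distance at least $r$ from $y$, so $p'$ is at distance at least $\gamma r$ from $K$. Apply Theorem~\ref{thm:lsv} to $p'$, with $\delta<\gamma r$ small enough for a union bound over all rounds. It must return a unit vector $c$. For $w\in x^*+(2D)^{-1}\B$, its guarantee applies to $w+c/(4D)$ and gives
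\[
\langle c,w\rangle\le\langle c,x\rangle+\frac1{10D}+\delta-\frac1{4D}<\langle c,x\rangle.
\]
This is the required cut.

Each cut removes a constant fraction of the volume, so a ball of radius $1/(2D)$ can survive only $O(n\log D)$ cuts. We stop after more rounds than this, or as soon as no cut is returned. In either case $\tau(y)\ge\frac12\sup f$. Each round uses $\Ot(n)$ queries.
\end{proof}

\subsection{The perspective lift}

When $1/s$ is close to $n$, we can choose a much better logconcave reference measure than the uniform one. We combine two classical devices: the Gamma mixture representation familiar from the Student distribution, and the perspective of a convex function.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:mode}, translate $y$ to the origin and divide $f$ by $\tau$. Now $f\le2$, $f\ge1$ on $r\B$, and $f$ vanishes outside $2D\B$.

Theorem~\ref{thm:tilt} applies to $F=\one_{2D\B}$ and $h=f$, with $q=n\ln(2D/r)$ and with $1/r$ in place of $D$. This proves the assertion about integration for all $s$. It also proves (a) and (b) for $s>2/n$, since then $\Delta\ge n/2$.

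Now let $s\le2/n$. As the classes grow with $s$, we may assume that $s\ge1/(n+1)$. Put
\[
\beta=1/s,\qquad g=f^{-s},\qquad a=n+1-\beta.
\]
Then $1\le\beta\le n+1$ and $0\le a\le\min\{\Delta,n\}$. Let $(X,t)$ have density proportional to $t^{\beta-1}e^{-tg(x)}$ on $\R^n\times(0,\infty)$. Integrating in $t$ gives $\Gamma(\beta)f(x)$. So $X$ has law $\pi_f$, and $tg(X)$ has the Gamma law with shape $\beta$. The pair $(y,t)=(tX,t)$ has density proportional to
\begin{equation}\label{eq:lift}
t^{-a}\,e^{-t\,g(y/t)}.
\end{equation}
The perspective $t\,g(y/t)$ is convex. Thus \eqref{eq:lift} is a logconcave function times a monotone function of one coordinate.

Next we restrict $t$ to a range of polynomial size. The set $\{f<\eps(r/2D)^n\}$ has $\pi_f$-measure at most $\eps$. Since $s\le2/n\le1$, it follows that
\[
\tfrac12\le g(X)\le\eps^{-1}(2D/r)^2
\]
with probability at least $1-\eps$. The Gamma variable has density at most $1$ and mean $\beta$, so it lies in $[\eps,\beta/\eps]$ with probability at least $1-2\eps$. Hence, with probability at least $1-3\eps$,
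\[
t_0:=\Big(\frac{\eps r}{2D}\Big)^2\ \le\ t\ \le\ t_1:=\frac{2(n+1)}{\eps}.
\]

On the cylinder $\{t_0\le t\le t_1,\ |y|\le2Dt_1\}$ define
\[
F(y,t)=e^{-t\,g(y/t)},\qquad h(y,t)=2(t_0/t)^a,
\]
and let both vanish elsewhere. Consider the ball of radius $rt_0/(4n)$ about $(0,t_0+t_0/(4n))$. On it we have $|y/t|\le r$ and $t_0\le t\le t_0(1+1/(2n))$, so $F\ge e^{-2}$ and $h\ge1$. Translate its center to the origin. The hypotheses of Theorem~\ref{thm:tilt} then hold with $d=n+1$, with a radius polynomial in $nD/\eps$, and with
\[
q=1+a\ln(t_1/t_0)=\Ot(\Delta).
\]
Sample $(y,t)$ from $hF$ and output $y/t$. Its law is within $O(\eps)$ of $\pi_f$.
\end{proof}

If $s\le1/(n+1)$, then $a=0$ and a single call suffices.

\subsection{Sampling the Cauchy density}

\begin{proof}[Proof of Corollary~\ref{cor:cauchy}]
Put $\rho=2n(1+|x_0|)$. For $|x|\ge\rho$, the ratio of $\sqrt{1+|x-x_0|^2}$ to $|x|$ is within $1/(2n)$ of $1$. So, on each ray from the origin, the radial density at distance $t\ge\rho$ is within constant factors of $t^{-2}$ until the ray leaves $K$. If a ray has mass beyond $R\ge2\rho$, that mass is $O(1/R)$, while its mass in $[\rho,2\rho]$ is $\Omega(1/\rho)$. Restricting to $R\B$ with $R=C\rho/\eps$ therefore changes the distribution by at most $\eps$.

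On $K\cap R\B$, the logarithm of the density is $(n+1)/2$-Lipschitz. Shrink $\B$ towards a maximizer by the factor $1/(4nR)$. On the resulting ball the density is at least half its maximum. So the aspect ratio is at most $4nR$, and Theorem~\ref{thm:main} applies with $\Delta=1$.
\end{proof}

\subsection{Lower bounds for sampling}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
(a) It suffices to treat $\beta=1/s=(1-c)n$. We construct a function whose mass is split between a known ball and a large dilate of $K$. Put $T=(8Rn)^{1/c}$. For $0<\theta\le1$, let $f=g^{-\beta}\one_{TK}$, where
\[
g(x)=\max\Big\{\theta,\ \frac{|x|-1}{2R},\ \|x\|_K-1\Big\}.
\]
The function $g$ is convex, and $f$ has aspect ratio $TR$. Consider four regions.
\begin{itemize}
\item On $\B$ we have $g=\theta$, so the mass is $\theta^{-\beta}\vol\B$.
\item The shell $1<|x|\le1+1/n$ has at most $e-1$ times this mass.
\item On $U=\{2\le\|x\|_K\le T\}$ we have $g=\|x\|_K-1$. The mass is $\kappa\vol K$, where $\kappa=n\int_2^Tt^{n-1}(t-1)^{-\beta}dt$ is known and satisfies
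\[
T^n\ge\kappa\ge T^{-\beta}(T^n-2^n)\ge(4Rn)^n.
\]
\item The rest lies in $2K$ and has $g\ge1/(2Rn)$. Its mass is at most $(4Rn)^n\vol K$, hence at most that of $U$.
\end{itemize}
Consequently,
\[
\pi_f(\B\cup U)\ge\frac1e,\qquad \frac{\pi_f(U)}{\pi_f(\B)}=\kappa\theta^\beta\,\frac{\vol K}{\vol\B}.
\]
The ratio equals $1$ for some $\theta$ with $(RT)^{-n}\le\theta^\beta\le1$. From $O(\log(1/\eta))$ samples we can, with probability $1-\eta$, either estimate the ratio within a factor of $2$ or determine on which side of $1$ it lies. Bisection on $\beta\ln\theta$ reaches the first case within $O(\log(n\log(RT)))$ rounds, and this gives the volume.

(b) This is the usual hidden-ball argument. The ball $5\B$ contains $2^n$ disjoint unit balls. Choose one of them, $B'$, uniformly at random, and let $f=\one_{5\B}+3\cdot5^n\one_{B'}$. This function is quasi-concave with aspect ratio $5$, and $\pi_f(B')\ge3/4$. A sampler must therefore output a point of $B'$ with probability at least $1/2$. All queries outside $B'$ are answered as for $\one_{5\B}$. So the probability of querying or outputting a point of $B'$ within $k$ queries is at most $(k+1)2^{-n}$.
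\end{proof}

\subsection{Discussion}

For $s\le1/(n-1)$, Theorem~\ref{thm:main}(a) leaves only logarithmic factors between harmonic-concave and logconcave sampling. Any faster logconcave sampler improves both.

For large $s$ we fall short of the natural target. By Theorem~\ref{thm:limit}(a), that target is the cost of one volume computation, for which \cite{LPST} gives $\Ot(n^3)$ queries. We reach it when $1/s\ge n-\sqrt n$, but in general we prove only $\Ot(n^{7/2})$. The extra factor comes from Lemma~\ref{lem:track}, whose frames control the trace of the covariance but give no better bound on its largest eigenvalue.

Finally, for $s>2/n$ we used harmonic concavity only through quasi-concavity and the absence of plateaus in Lemma~\ref{lem:mode}. The bounds of $\Ot(n)$ calls and $\Ot(n^{7/2})$ queries therefore hold for every quasi-concave function of aspect ratio $D$, provided that the ball near its mode is given.

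\end{document}
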